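# The exact connectivity threshold for directed and mutual $k$-nearest neighbour graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Join each point of a unit-intensity Poisson process in a square of area $n$ to its $k$ nearest neighbours. We prove that strong connectivity of the directed graph, connectivity of the mutual graph, and coverage of the square by the $k$-nearest neighbour discs all have threshold $k\sim c_*\log n$, where $c_*=0.72094\ldots$ is given by an explicit equation. With high probability, both graphs become connected at exactly the value of $k$ at which the last vertex of in-degree zero disappears.

## 1. Introduction

Let $\mathcal P$ be a Poisson process of intensity one in a square $S_n$ of area $n$. The directed graph $\vec G_{n,k}$ has an arc from each point to each of its $k$ nearest neighbours. The *mutual* graph $H_{n,k}$ joins two points when both arcs between them are present, and the undirected graph $G_{n,k}$ joins them when at least one is. The *disc* of $y\in\mathcal P$ is the smallest closed disc centred at $y$ that contains its $k$ nearest neighbours. Define

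- $k_{\rm in}$: the least $k$ for which $\vec G_{n,k}$ has no vertex of in-degree zero;
- $k_{\rm str}$: the least $k$ for which $\vec G_{n,k}$ is strongly connected;
- $k_{\rm mut}$: the least $k$ for which $H_{n,k}$ is connected;
- $k_{\rm cov}$: the least $k$ for which the discs cover $S_n$.

Clearly $k_{\rm in}\le k_{\rm str}\le k_{\rm mut}$. We write whp for "with probability tending to 1 as $n\to\infty$".

**Previous results.** Xue and Kumar [8] showed that $G_{n,k}$ becomes connected at $k=\Theta(\log n)$. Balister, Bollobás, Sarkar and Walters proved that a critical constant exists for $G_{n,k}$ [2]. It lies between $0.3043$ [1] and $0.4125$ (Walters [7]).

In [1] they also showed that whp $k_{\rm str}$ and $k_{\rm cov}$ lie between $0.7209\log n$ and $0.9967\log n$. They asked whether the threshold for strong connectivity equals the threshold for the disappearance of vertices of in-degree zero. Ball [3] obtained the upper bound $0.9684\log n$ for $k_{\rm mut}$, and hence for $k_{\rm str}$. To my knowledge these are the best previous bounds, and the exact constant was not known for any of these problems.

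**New results.** Let $\mu=0.441518\ldots$ be the unique positive solution of
$$\mu\int_0^{\pi/3}(4\cos^2x-1)e^{\mu x}\,dx=1, \tag{1}$$
or equivalently of $(2+\sqrt3\,\mu)e^{\pi\mu/3}=2\mu^2+4$. Put
$$m=\pi\mu=1.38707\ldots,\qquad c_*=1/m=0.72094\ldots.$$

**Theorem 1.**

(a) Each of $k_{\rm in},k_{\rm str},k_{\rm mut},k_{\rm cov}$, divided by $\log n$, converges in probability to $c_*$.

(b) Whp $k_{\rm in}=k_{\rm str}=k_{\rm mut}$.

Part (a) closes the gaps for the directed, mutual and coverage problems. Part (b) answers the question from [1] in hitting-time form. It is the analogue of Penrose's theorem [6] for the Gilbert disc model. The theorem does not determine the critical constant of the undirected graph $G_{n,k}$, which remains open.

**Method.** The main step is to solve exactly the non-convex variational problem for the cheapest obstruction to connectivity (Sections 2–4). Section 5 deduces (a), and Section 6 proves (b) by a point-insertion argument.

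Several ingredients come from earlier work. Radial densities were used for the lower bounds in [1], and the reduction to local events follows [1, 2]. The closest-pair and isoperimetric estimates in Step 1 of Section 4 follow ideas in [1, 3, 7].

**Notation.** $D(x,r)$ and $\bar D(x,r)$ are open and closed discs, and $|E|$ is the area of $E$. For a density $\rho$ we write $\rho(E)=\int_E\rho$. The mean of $f$ over $\mathbb T=\mathbb R/2\pi\mathbb Z$ is $\langle f\rangle$. Every numerical estimate below needs only the values of elementary functions at explicit points.

## 2. The variational problem

A *barrier* $(\rho,A,B)$ consists of a nonempty compact set $A\subset\mathbb R^2$, a nonempty closed set $B$ disjoint from $A$, and a locally integrable $\rho\ge0$ vanishing a.e. outside $A\cup B$, such that
$$\max\{\rho(D(x,|x-y|)),\ \rho(D(y,|x-y|))\}\ge1\qquad(x\in A,\ y\in B). \tag{2}$$
Here mass 1 represents $k$ points, and (2) expresses the absence of mutual edges between $A$ and $B$. The *cost* of the barrier is
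$$I(\rho)=\int(\rho\log\rho-\rho+1).$$

Define
$$\rho_*(z)=\begin{cases}0,&|z|<R_*,\\ \exp\big(\mu\arccos(|z|/2R_*)\big),&R_*\le|z|\le2R_*,\\ 1,&|z|>2R_*,\end{cases}$$
where $R_*$ is chosen so that $\rho_*(D(y,R_*))=1$ when $|y|=R_*$.

**Theorem 2.** Every barrier has $I(\rho)\ge m$. If equality holds then, after a translation, $A=\{0\}$ and $\rho=\rho_*$ a.e. Moreover $I(\rho_*)=m$.

Let $V=\mathbb R^2\setminus(A\cup B)$. We have $t\log t-t+1\ge t\varphi-(e^\varphi-1)$, with equality exactly when $t=e^\varphi$. So for every bounded, compactly supported $\varphi\ge0$,
$$I(\rho)\ge\int\varphi\rho+\Phi(\varphi),\qquad \Phi(\varphi):=|V|-\int_{A\cup B}(e^\varphi-1). \tag{3}$$

For $\rho_*$, take $A=\{0\}$, $B=\{|z|\ge R_*\}$ and $\varphi=\frac\mu2\int_{\mathbb T}\mathbf 1_{D(R_*e^{i\theta},R_*)}\,d\theta$. Then $\rho_*=e^\varphi$ on $B$ and $\int\varphi\rho_*=m$. Also $\Phi(\varphi)=0$, by (1) and an integration by parts. Hence $I(\rho_*)=m$.

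For the lower bound we construct a test function adapted to the given barrier. It is a mixture of discs through a point of $A$, with more weight on the smaller discs.

## 3. An inequality on the circle

Put $q(x)=4\cos^2x$ for $|x|<\pi/2$, and define
$$u_0=e^{-m}\approx0.24981,\qquad K=\frac{\mu}{2u_0}\approx0.88372,\qquad \omega=\frac{2\pi K}3\approx1.85087,$$
$$b=e^{m/3}=e^{\omega u_0}\approx1.58781,\qquad \tau=b(1-u_0)\approx1.19117.$$

**Lemma 3.** There is a constant $C>3.5$ with the following property. Let $u:\mathbb T\to[0,0.59]$ be measurable, let $\nu=1-u$, and put
$$\phi(v,\psi)=K\int_{-\pi/2}^{\pi/2}u(\psi+x)\,\mathbf 1\{v<\nu(\psi+x)q(x)\}\,dx.$$
Then
$$T:=\Big\langle\nu(\psi)-\int_{\nu(\psi)}^\infty(e^{\phi(v,\psi)}-1)\,dv\Big\rangle\ \ge\ C(u_0-\langle u\rangle),$$
with equality only if $u=u_0$ a.e.

**Proof.**

*Step 1: one ray.* Fix $\psi$, and write $f(x)=Ku(\psi+x)$ and $v_x=\nu(\psi+x)q(x)$. For a measurable set $S$, put $E_S(x)=\exp\int_{S\cap[-|x|,|x|]}f$. The chain rule gives
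$$e^{\int_Sf}-1=\int_SfE_S.$$
Now take $S=\{x:v_x>\nu(\psi)\}$. For $v\ge\nu(\psi)$, apply the identity to the subset $\{x:v_x>v\}$ of $S$. This gives $e^{\phi(v,\psi)}-1\le\int_{v_x>v}fE_S$. Integrating over $v$, we find that the expression averaged in $T$ is at least
$$\nu(\psi)e^{\int_Sf}-\int_Sv_xfE_S.$$

Put $Y_u(x)=q(x)e^{2Ku|x|}$, and let $\bar u$ be the mean of $u$ on $[\psi-|x|,\psi+|x|]$. Then $qE_S\le Y_{\bar u}$. Applying $t\ge\tau+\tau\log(t/\tau)$ to the first term, we obtain
$$T\ge\langle\tau+\tau\log(\nu/\tau)\rangle-K\int_{-\pi/2}^{\pi/2}\big\langle u\,(\nu Y_{\bar u}(x)-\tau)_+\big\rangle\,dx. \tag{4}$$
In the last integrand, $u$ and $\nu$ are evaluated at $\psi+x$.

*Step 2: two profile estimates.* In this step $u\in[0,0.59]$ is a number. Put $\delta=u-u_0$ and $\sigma=\big||x|-\pi/3\big|$, so that $Y_u(\pi/3)=be^{\omega\delta}$. Define
$$\chi(x)=\begin{cases}b+2\sigma,&|x|\le\pi/3,\\ b(1-0.7\sigma),&\pi/3<|x|<\pi/2.\end{cases}$$
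We claim that
$$(\chi-Y_u)_+\le(-b\omega\delta-1.46\sigma)_+\qquad(|x|\le\pi/3), \tag{5}$$
$$(Y_u-\chi)_+\le b\big(e^{\omega\delta}(1-2.1\sigma)-1+0.7\sigma\big)_+\qquad(|x|>\pi/3). \tag{6}$$

Take $x\ge0$. On $[0,0.7]$ we have $Y_u\ge q\ge\chi$, by concavity of $q$ and comparison at the endpoints. Next,
$$-\partial_x\big(q(x)e^{yx}\big)=4e^{yx}\cos x\,(2\sin x-y\cos x) \tag{7}$$
is log-concave in each variable wherever it is positive. At the corners of $[0.7,\pi/3]\times[0,\mu]$ its values are approximately $3.94$, $3.96$, $3.464$ and $4.80$. It therefore exceeds $3.46$ throughout this rectangle.

For $u\le u_0$ and $0.7\le x\le\pi/3$, it follows that $Y_u\ge b(1+\omega\delta)+3.46\sigma$. This proves (5) for $u\le u_0$. For $u>u_0$ we have $Y_u\ge Y_{u_0}\ge\chi$.

For $x>\pi/3$ we have $Y_u\le be^{\omega\delta}q(x)e^{1.05\sigma}$, because $2Ku<1.05$. The negative of the derivative of $q(x)e^{1.05\sigma}$ is log-concave by (7). Its values at $\pi/3$ and $1.33$ are approximately $2.41$ and $2.17$. Hence $q(x)e^{1.05\sigma}\le1-2.1\sigma$ on $[\pi/3,1.33]$. For $x\ge1.33$ we have $Y_u\le q(1.33)e^{1.05\cdot1.33}<1<\chi$. This proves (6).

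*Step 3: decoupling.* Let $g=u\nu$ and $\hat g=g+(u-\frac12)_+^2$. Then $g\le\hat g\le\frac14$, and $\hat g$ is nondecreasing in $u$. For $Y\ge q$ we have the two bounds
$$u(\nu Y-\tau)_+\le\hat gY-(\hat g-g)q-\tau u+u(\tau-\nu\chi)_++\tfrac14(\chi-Y)_+,$$
$$u(\nu Y-\tau)_+\le u(\nu\chi-\tau)_++\tfrac14(Y-\chi)_+.$$
In (4), use the first bound followed by (5) when $|x|\le\pi/3$, and the second bound otherwise.

All the resulting terms are convex in $\bar u$. By Jensen's inequality we may replace $\bar u$ by $u(\psi+x')$ and average over $|x'|\le|x|$. Only the term $\hat gY$ then involves two angles. Both of its factors are nondecreasing functions of $u$, so the rearrangement inequality gives
$$\big\langle\hat g(u(\psi+x))\,Y_{u(\psi+x')}(x)\big\rangle\le\langle\hat g(u)Y_u(x)\rangle.$$
Consequently
$$T\ge\big\langle F(u)-Q(u)\big\rangle, \tag{8}$$
where
$$Z(u)=2\int_0^{\pi/3}Y_u,\qquad F(u)=\tau+\tau\log(\nu/\tau)+\omega\tau u-KgZ(u),$$
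and $Q=Q_1+\dots+Q_5$ with
$$\begin{aligned}
Q_1&=K(u-\tfrac12)_+^2\,(Z(u)-Z(0)),\\
Q_2&=2K\int_0^{\pi/3}u(\tau-\nu\chi)_+\,dx,&
Q_3&=\frac K2\int_0^{\pi/3}(-b\omega\delta-1.46\sigma)_+\,dx,\\
Q_4&=2K\int_{\pi/3}^{\pi/2}u(\nu\chi-\tau)_+\,dx,&
Q_5&=\frac K2\int_{\pi/3}^{\pi/2}(Y_u-\chi)_+\,dx.
\end{aligned}$$
It remains to compare two functions of one variable.

*Step 4: the main term.* Write $Z(u)=\sum_jZ_ju^j$, where $Z_j=\frac{2(2K)^j}{j!}\int_0^{\pi/3}x^jq(x)\,dx$. Then
$$Z_0\approx5.9208,\quad Z_1\approx4.4311,\quad Z_2\approx2.3700,\quad Z_3\approx0.9902,\qquad Z_j\le\omega Z_{j-1}/j.$$
In particular the $Z_j$ decrease, and
$$-K(gZ)''=K\sum_{j\ge1}j(j+1)(Z_{j-1}-Z_j)u^{j-1}\ge2.63+10.92u+14.6u^2+9.39u^3.$$
On $[0,0.59]$, convexity of $(3-2u)/(1-u)^2$ gives
$$\nu^{-2}=1+2u+u^2\frac{3-2u}{(1-u)^2}\le1+2u+3u^2+13.3u^3.$$
Since $F''=-\tau\nu^{-2}-K(gZ)''$, we get
$$\begin{aligned}F''(u)&\ge1.43+8.5u+11u^2-6.5u^3\\ &\ge0.94+12.7u+(u-\tfrac14)^2(7.75-6.5u)\ \ge\ 0.94+12.7u.\end{aligned}$$

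By (1), $Z(u_0)=2b/\mu$, and so $F(u_0)=0$. Using $Z'(u_0)\ge Z_1+2Z_2u_0+3Z_3u_0^2>5.79$, we find
$$C:=-F'(u_0)=b-\omega\tau+K\big[(1-2u_0)Z(u_0)+u_0(1-u_0)Z'(u_0)\big]>3.5.$$
Taylor's formula with integral remainder now gives
$$F(u)+C\delta\ge\delta^2\Big(0.47+\frac{12.7}6(2u_0+u)\Big)\ge\delta^2(1.52+2.11u). \tag{9}$$

*Step 5: the error terms.* Note that $\tau/\nu-b=b\delta/\nu$.

Suppose that $\delta<0$. Then $Q_1=Q_2=0$. Also $Q_5=0$, since $Y_u\le Y_{u_0}\le\chi$ on $(\pi/3,\pi/2)$ by (6). Integrating linear functions,
$$Q_3\le\frac{K(b\omega)^2}{4\cdot1.46}\delta^2\le1.31\delta^2,\qquad Q_4\le\frac{Kb}{0.7}\,\frac u\nu\,\delta^2\le2.01\frac u\nu\delta^2.$$
The convex function $1.31+2.01u/\nu$ is less than $1.52+2.11u$ at $u=0$ and at $u=1/4$. It is therefore less on all of $[0,u_0]$.

Suppose that $\delta>0$. Then $Q_3=Q_4=0$, and
$$Q_2\le\frac{Kb^2}2\,\frac u\nu\,\delta^2\le1.12\frac u\nu\delta^2.$$
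The series gives $Z(0.59)-Z(0)<3.75$, and $(u-\frac12)_+\le\frac9{34}\delta$. Hence $Q_1\le0.24\delta^2$.

Put $z=e^{\omega\delta}\in[1,3]$. Then $\log z\ge2(z-1)/(z+1)$ and $(z+1)^2\le2(3z-1)$. So (6) gives
$$Q_5\le\frac{Kb}4\cdot\frac{(z-1)^2}{0.7(3z-1)}\le\frac{Kb\omega^2}{5.6}\delta^2\le0.86\delta^2.$$
The convex function $1.10+1.12u/\nu$ is less than $1.52+2.11u$ at $u=0$ and at $u=0.59$, where the two values are $2.711\ldots$ and $2.764\ldots$. It is therefore less on the whole interval.

By (9), $F(u)-Q(u)>C(u_0-u)$ for $u\ne u_0$, and both sides vanish at $u_0$. The lemma follows from (8). ∎

## 4. Proof of Theorem 2

Let $(\rho,A,B)$ be a barrier with $I(\rho)\le m$. By (3),
$$\int\varphi\rho\ge m\quad\Longrightarrow\quad\Phi(\varphi)\le0. \tag{10}$$
We apply this to three test functions.

*Step 1: the closest pair.* Let $r=\operatorname{dist}(A,B)>0$, attained at $x\in A$ and $y\in B$. The lens $D(x,r)\cap D(y,r)$ lies in $V$. By (2), one of the two remaining lunes has mass at least 1. Each lune has area $(\pi/3+\sqrt3/2)r^2$. Taking $\varphi$ to be $m$ times the indicator of that lune gives
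$$|V|\le(e^m-1)(\pi/3+\sqrt3/2)r^2<1.829\,\pi r^2. \tag{11}$$

Write $|A|=\pi a^2$ and $A^r=A+D(0,r)$. The Brunn–Minkowski inequality gives $|A^r|\ge\pi(a+r)^2$. Since $A^r\setminus A\subset V$, we obtain
$$a<0.415\,r. \tag{12}$$

*Step 2: choice of origin and scale.* The function $r_\rho(x)=\min\{s:\rho(D(x,s))\ge1\}$ is finite and 1-Lipschitz. Put the origin at a point minimizing it over $A$, and let $s_*=\max(r,r_\rho(0))$. Then $\rho(D(0,s_*))\ge1$. Moreover,
$$y\in B,\quad t=\operatorname{dist}(y,A)<s_*\quad\Longrightarrow\quad\rho(D(y,t)\cap B)\ge1. \tag{13}$$
Indeed, $t\ge r$ forces $t<r_\rho(0)\le r_\rho(x)$, where $x$ is a point of $A$ nearest to $y$. So (2) gives $\rho(D(y,t))\ge1$, and $D(y,t)$ misses $A$.

Let $R(\theta)e^{i\theta}$ be the first point of $B$ on the ray of direction $\theta$. It exists for almost every $\theta$, by (11). Let $t(\theta)\in[r,R(\theta)]$ be its distance from $A$, and put
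$$w=R-t,\qquad\ell=t+w/2.$$
Then $r\le t\le\ell\le R$ and
$$D(Re^{i\theta},t)\subset D(\ell e^{i\theta},\ell). \tag{14}$$

The function $s\mapsto\langle(1-\ell^2/s^2)_+\rangle$ is continuous and vanishes at $s=r$. Let $s$ be the largest point of $[r,s_*]$ at which it is at most $u_0$. From now on we measure lengths in units of $s$, keeping all masses unchanged. This multiplies $\Phi$ by a positive constant, so (10) still holds. Now $r\le1\le s_*$. Put
$$\nu=\min(\ell^2,1),\qquad u=1-\nu,\qquad\Delta=u_0-\langle u\rangle\ge0,\qquad D=D(0,1).$$
Then $|B\cap D|\le\pi\langle u\rangle$. If $\Delta>0$, then $s_*=1$, and so $\rho(D)\ge1$.

*Step 3: spare empty area.* Define $X=\pi^{-1}|\mathbb R^2\setminus B|-\langle\nu\rangle$, so that
$$|V|/\pi=\langle\nu\rangle+X-a^2. \tag{15}$$
Let $U=\{z:|z|<R(\arg z)\}$. Both $U$ and $A^r$ miss $B$, and hence
$$X\ge\langle R^2-\ell^2\rangle+|A^r\setminus U|/\pi.$$
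We have $R^2-\ell^2=tw+\frac34w^2\ge\frac12\big((w+r)^2-r^2\big)$. By the triangle inequality, a point of the ray $\theta$ with modulus in $[w+r,R]$ is at distance at least $r$ from $A$. Thus $|A^r\cap U|\le\pi\langle(w+r)^2\rangle$. Combining these facts with (12),
$$X\ge\tfrac12\big(|A^r|/\pi-r^2\big)\ge ar+\tfrac12a^2\ge2.9a^2. \tag{16}$$

By (11), (15) and (16), $1.829r^2>1-u_0$. Hence $\nu\ge r^2>0.41$, and Lemma 3 applies to $u$.

*Step 4: the central disc.* If $\Delta>0$, apply (10) to $m\mathbf 1_D$. This gives
$$0\ge1-\langle u\rangle+X-a^2-(e^m-1)(a^2+\langle u\rangle)=e^m(\Delta-a^2)+X.$$
Using (16) and (12), we conclude that in every case
$$\Delta\le0.28a^2,\qquad a^2<0.173. \tag{17}$$

*Step 5: the main test function.* Let $D_\theta=D\big(\sqrt{\nu(\theta)}\,e^{i\theta},\sqrt{\nu(\theta)}\big)$, and define
$$\varphi_1=K\int_{\mathbb T}u(\theta)\mathbf 1_{D_\theta}\,d\theta,\qquad\lambda=2\pi K\Delta,\qquad\varphi=\varphi_1\mathbf 1_B+\lambda\mathbf 1_D.$$
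If $u(\theta)>0$, then $t\le\ell<1\le s_*$, so $\rho(D_\theta\cap B)\ge1$ by (13) and (14). Therefore
$$\int\varphi\rho\ge2\pi K\langle u\rangle+\lambda=2\pi Ku_0=m.$$

In the notation of Lemma 3, $\varphi_1(\sqrt v\,e^{i\psi})=\phi(v,\psi)$, and $B\subset\{z:|z|^2\ge\nu(\arg z)\}$ up to a null set. Also $e^{\varphi_1}\le e^{0.59\pi K}<5.15$. By (17), $\lambda<0.27$, and so $e^\lambda-1\le6.4\Delta$. Hence
$$\begin{aligned}
0\ge\Phi(\varphi)/\pi&\ge X-a^2+T-(e^\lambda-1)\big(a^2+5.15\langle u\rangle\big)\\
&\ge(T-C\Delta)+X-a^2-5.85\Delta\\
&\ge(T-C\Delta)+X-2.64a^2\\
&\ge(T-C\Delta)+0.08X.
\end{aligned}$$

Both terms in the last line are nonnegative, so both vanish and $\Phi(\varphi)=0$. By (3), $I(\rho)\ge m$, and equality holds throughout. Lemma 3 gives $u=u_0$ a.e. By (16), $|A^r|=\pi r^2$, so $A=\{0\}$. Since $X=0$, the complement of $B$ is $D(0,\sqrt{1-u_0})$ up to a null set.

Equality in (3) gives $\rho=e^\varphi$ a.e. on $B$, in the original units. Finally, $\int\varphi\rho=m$ shows that each $D_\theta$ has mass exactly 1. Thus $\rho=\rho_*$. ∎

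## 5. The threshold

From now on $0.7\log n\le k\le\log n$, and all estimates are uniform in $k$.

Say that $y\in\mathcal P$ *sees* a location $x\ne y$ if $D(y,|y-x|)$ contains at most $k$ points of $\mathcal P$, counting $y$. Call $x$ *hidden* if no point of $\mathcal P\setminus\{x\}$ sees it. A vertex is hidden exactly when it has in-degree zero. Any other location is hidden exactly when it is uncovered.

### 5.1 Localization

**Lemma 4.** There are constants $0<d\le1$, $L\ge2$ and $M$ such that the following hold with probability $1-O(n^{-10})$.

(R1) For every $z\in S_n$, the disc $\bar D(z,2d\sqrt k)$ contains fewer than $k$ points, and $D(z,L\sqrt k)$ contains more than $k$ points.

(R2) If $H_{n,k}$ is disconnected, it has a component of Euclidean diameter at most $M\sqrt k$.

**Proof.** (R1) follows from Poisson tail bounds and a union bound over a grid, for small $d$ and large $L$.

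Assume (R1), and divide all lengths by $\sqrt k$. Edges are shorter than $L$, and distinct components are more than $2d$ apart. The discs $D(y,L)$, $y\in\mathcal P$, cover the square. So if (R2) fails, there are components $A_1,A_2$ of diameter greater than $M$, and a point $x\in A_1$ within distance $2L$ of $A_2$.

Take $M=3(3J+1)L$ for a large integer $J$. Both components meet each annulus
$$\{z:3jL\le\|z-x\|_\infty\le(3j+1)L\},\qquad 1\le j\le J.$$
For large $n$, each annulus meets the square in a connected set. That set therefore contains a location $z_j$ at distance exactly $d$ from $A_1$, and $D(z_j,d)$ is empty.

Tile the square with cells of side between $d/4$ and $d/2$. The cells containing the $z_j$ are distinct, empty, and within bounded distance of one another. The probability that such cells exist is $O(ne^{-Jkd^2/16})$, which is $O(n^{-10})$ for large $J$. ∎

Call a component of $H_{n,k}$ *small* if its diameter is at most $M\sqrt k$. Call a nonempty set $A\subset\mathcal P$ a *tiny source* if it has diameter at most $d\sqrt k/8$, lies at distance at least $3L\sqrt k$ from $\partial S_n$, and receives no arc from $\mathcal P\setminus A$.

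**Proposition 5.**

(i) If $c_*<c<1$ and $k=\lfloor c\log n\rfloor$, then whp there is no small component and no uncovered location.

(ii) There is $\eta>0$ such that whp, for all $k$ with $(c_*-\eta)\log n\le k\le\log n$, every small component is a tiny source.

**Proof.**

*A large deviation bound.* Let $\Omega$ be a compact planar region. Let $\xi$ put mass $1/k$ at each point of a Poisson process of intensity $k$ on $\Omega$. We use the standard variational formula for entropy (cf. [4, §6.2]):
$$I(\rho)=\sup_{\varphi\in C(\Omega)}\Big(\int\varphi\,d\rho-\int_\Omega(e^\varphi-1)\Big).$$
Here $I$ is computed on $\Omega$, and is infinite if $\rho$ is not absolutely continuous.

Let $\mathcal E_k$ be sets of measures on $\Omega$ with uniformly bounded mass. Suppose that $I(\rho)>\gamma$ for every subsequential weak limit $\rho$ of measures $\xi_k\in\mathcal E_k$. Then, for some $\gamma'>\gamma$,
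$$\mathbb P(\xi\in\mathcal E_k)=O(e^{-\gamma'k}). \tag{18}$$
Indeed, the set of limits is compact. It is therefore covered by finitely many open sets $\{\rho:\int\varphi\,d\rho-\int(e^\varphi-1)>\gamma'\}$ with $\gamma'>\gamma$. These sets cover $\mathcal E_k$ for large $k$, and each has probability at most $e^{-\gamma'k}$ by the exponential Markov inequality.

*Windows.* Divide lengths by $\sqrt k$. Let $W_0,W_1,W_2$ be the plane, a closed half-plane and a closed quadrant, the last two bounded by coordinate axes. Choose constants $N_0\ll N_1\ll N_2$, with $N_0$ large compared with $L$ and $M$.

A *window of type $j$* is an intersection of the square with a closed disc of radius $2N_j$ that is congruent to $\Omega=W_j\cap\bar D(0,2N_j)$. We can choose $O(n)$ windows of type 0, $O(\sqrt n)$ of type 1 and four of type 2, so that each subset of the square of diameter at most $M$ lies within distance $N_j$ of the centre of some window of type $j$.

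Assume (R1). Let $A$ be a small component or a single uncovered location. Take a corresponding window, identify it with $\Omega$, and put $B=(\mathcal P\cap\Omega)\setminus A$. Then:

1. $A\subset\bar D(0,N_j)$, $\operatorname{dist}(A,B)\ge d$, and $\xi(\Omega)$ is bounded by a constant;
2. $\xi(\bar D(x,L))\ge1$ for every $x\in A$;
3. $\max\{\xi(\bar D(x,|x-y|)),\,\xi(\bar D(y,|x-y|))\}\ge1$ for all $x\in A$ and $y\in B$.

For the last property, the restriction to the window does not affect either disc when $|x-y|\le L$. Otherwise property 2 applies.

Let $\mathcal E_k^j$ be the event that some finite nonempty $A\subset\Omega$ has properties 1–3. Let $\mathcal F_k\subset\mathcal E_k^0$ be the event that, in addition, either $\operatorname{diam}A\ge d/8$, or some $x\in A$ and $y\in B$ with $|x-y|\le L$ satisfy
$$\xi(D(y,|x-y|))\le1\le\xi(\bar D(x,|x-y|)). \tag{19}$$
An arc $y\to x$ entering a component of $H_{n,k}$ satisfies (19), because $y$ sees $x$ but $x$ does not see $y$. So a small component that is not a tiny source produces $\mathcal F_k$, $\mathcal E_k^1$ or $\mathcal E_k^2$ in some window.

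*Limits.* Let $\rho$ be a limit of measures in $\mathcal E_k^j$ with $I(\rho)<\infty$. Pass to a subsequence along which the sets $A$ converge in the Hausdorff metric, as do the sets $B$ with the outer arc of $\Omega$ added. Extend $\rho$ by 1 on $W_j\setminus\Omega$, and add this region to the limit $B$.

Properties 1–3 pass to the limit, so (2) holds in $W_j$. Now reflect everything in the sides of $W_j$. Folding the plane onto $W_j$ does not increase distances, and reflection only adds mass. So the result is a barrier of cost $2^jI(\rho)$. Theorem 2 gives
$$I(\rho)\ge m/2^j.$$

The inequality is strict for $j=1$. Otherwise $A$ is a single point on the side, and the reflected density is $\rho_*$ centred there. A point $y$ on the side at distance $R_*$ from $A$ then belongs to $B$. Before reflection the two discs in (2) have masses $0$ and $1/2$, a contradiction.

The inequality is also strict for limits from $\mathcal F_k$. Otherwise $A=\{0\}$ and $\rho=\rho_*$ after a translation, and by (19) some $y$ satisfies $\rho_*(D(y,|y|))\le1\le\rho_*(D(0,|y|))$. The first inequality forces $|y|\le R_*$, while the second forces $|y|>R_*$.

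*Union bound.* By (18), there is $\eta'>0$ such that
$$\mathbb P(\mathcal E_k^0)\le e^{-(m-o(1))k},\qquad\mathbb P(\mathcal F_k)=O(e^{-(m+\eta')k}),$$
$$\mathbb P(\mathcal E_k^1)=O(e^{-(m/2+\eta')k}),\qquad\mathbb P(\mathcal E_k^2)=O(e^{-mk/5}).$$
Summing over windows proves (i). For small $\eta$ and $k\ge(c_*-\eta)\log n$, the last three bounds summed over windows give a negative power of $n$. Summing over $k$ proves (ii). ∎

### 5.2 Existence of hidden points

Call $x$ *locally hidden* if no other point of $\mathcal P\cap D(x,L\sqrt k)$ sees it. This event depends only on the process in $D(x,2L\sqrt k)$. Under (R1) it is equivalent to $x$ being hidden. Let $p_k$ be its probability when $D(x,2L\sqrt k)\subset S_n$.

**Lemma 6.** We have $p_k\ge e^{-(m+o(1))k}$. Moreover, for some constant $c_0>0$,
$$\mathbb P(k_{\rm in}\le k)\le e^{-c_0np_k}+o(1),\qquad\mathbb P(k_{\rm cov}\le k)\le e^{-c_0np_k/k}+o(1).$$

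**Proof.** For the first statement, work in the whole plane and divide lengths by $\sqrt k$. Fix $\varepsilon>0$ and put $R=(1+\varepsilon)R_*$. Let $\mathbb Q$ be the law of the Poisson process with intensity $k\rho_*(z/(1+\varepsilon))$. Its entropy relative to the homogeneous process is $\mathrm{Ent}=k(1+\varepsilon)^2m$.

Under $\mathbb Q$, the disc $D(0,R)$ is empty, and each disc $D(y,R)$ with $|y|=R$ has expected count $(1+\varepsilon)^2k$. Each of these discs contains one of finitely many fixed discs with expected count at least $(1+\varepsilon)k$. So with $\mathbb Q$-probability $1-o(1)$ they all contain more than $k$ points. The origin is then hidden, since $D(y,|y|)\supset D(Ry/|y|,R)$ for $|y|\ge R$.

The entropy inequality $\mathbb Q(E)\log(1/\mathbb P(E))\le\mathrm{Ent}+\log2$ now gives the first statement, on letting $\varepsilon\to0$.

Return to the original scale, and choose $\Theta(n/k)$ disjoint discs $D(z_i,3L\sqrt k)$ in $S_n$. The events that $z_i$ is locally hidden are independent. This gives the bound for $k_{\rm cov}$.

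Let $\zeta_i$ count the locally hidden vertices in $D(z_i,d\sqrt k)$. The $\zeta_i$ are independent, and $\mathbb E\zeta_i=\pi d^2kp_k$ by the Mecke formula [5, Ch. 4]. Under (R1) we have $\zeta_i\le1$, and always $\zeta_i\le\#\mathcal P$. By Cauchy–Schwarz, $\mathbb P(\zeta_i\ge1)\ge\pi d^2kp_k-O(n^{-4})$. This gives the bound for $k_{\rm in}$. ∎

**Proof of Theorem 1(a).** Fix a small $\varepsilon>0$. By Proposition 5(i) and (R2), whp $k_{\rm mut}$ and $k_{\rm cov}$ are at most $(c_*+\varepsilon)\log n$. By Lemma 6, whp $k_{\rm in}$ and $k_{\rm cov}$ exceed $(c_*-\varepsilon)\log n$. Since $k_{\rm in}\le k_{\rm str}\le k_{\rm mut}$, the result follows. ∎

## 6. The hitting time

Exponential estimates cannot distinguish a single hidden vertex from a tight group of them. The next lemma compares the two directly. Put $\gamma=\pi d/4$.

**Lemma 7.** Let $x$ be a location at distance at least $3L\sqrt k$ from $\partial S_n$, and let $0<t=|x-x'|\le d\sqrt k$. Then
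$$\mathbb P(x\text{ and }x'\text{ are both hidden})\le e^{-\gamma t\sqrt k}p_k+O(n^{-10}).$$

**Proof.** Let $r(y)$ be the distance from a location $y$ to its $k$th nearest point of $\mathcal P$, and let
$$\mathcal Y=\{y\in S_n:|y-x'|\le r(y)<|y-x|\}.$$
If we insert a point at $y\in\mathcal Y$, it sees $x'$ but not $x$. The insertion never makes an old point see a location it did not see before.

We first show that $|\mathcal Y|\ge\gamma t\sqrt k$ under (R1). Let $e$ be a unit vector within angle $\pi/4$ of $x'-x$. The function $s\mapsto s-r(x+se)$ is 2-Lipschitz. It is negative at $s=2d\sqrt k$ and exceeds $t$ at $s=(L+d)\sqrt k$. So between these points it lies in $(0,t/2]$ on a set of length at least $t/4$.

For such $s$ we have $s\ge2t$, and hence
$$|x+se-x'|^2\le s^2-\sqrt2\,st+t^2\le(s-t/2)^2.$$
Thus $x+se\in\mathcal Y$. In polar coordinates, $|\mathcal Y|\ge\frac\pi2\cdot2d\sqrt k\cdot\frac t4=\gamma t\sqrt k$.

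Let $J$ be the number of points that see $x'$. For $z\in[0,1]$ put
$$G(z)=\mathbb E\big[z^J\mathbf 1\{x\text{ hidden}\}\big].$$
Let $\varepsilon_n=O(n^{-10})$ be the probability that (R1) fails. We have
$$G'(z)=\mathbb E\sum_{y\in\mathcal P}z^{J-1}\mathbf 1\{y\text{ sees }x',\ x\text{ hidden}\}.$$
Apply the Mecke formula, keeping only insertions in $\mathcal Y$. Such an insertion keeps $x$ hidden and increases $J$ by at most one. Hence
$$G'(z)\ge\mathbb E\big[|\mathcal Y|\,z^J\mathbf 1\{x\text{ hidden}\}\big]\ge\gamma t\sqrt k\,(G(z)-\varepsilon_n).$$
It follows that $G(0)-\varepsilon_n\le e^{-\gamma t\sqrt k}(G(1)-\varepsilon_n)$. Here $G(0)$ is the required probability, and $G(1)\le p_k+\varepsilon_n$. ∎

**Lemma 8.** The expected number of tiny sources with at least two vertices is $O(np_k/k+n^{-7})$.

**Proof.** Let $A$ be such a source, and let $x,x'\in A$ realize its diameter $t$. The other points of $A$ lie in $\bar D(x,t)$. Every point of $\mathcal P\setminus A$ has all its $k$ nearest neighbours outside $A$. So $x$ and $x'$ are both hidden with respect to $\mathcal P\setminus A$.

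By the multivariate Mecke formula and Lemma 7, the expectation is at most
$$n\int_0^{d\sqrt k/8}2\pi t\sum_{j\ge0}\frac{(\pi t^2)^j}{j!}\Big(e^{-\gamma t\sqrt k}p_k+O(n^{-10})\Big)\,dt.$$
In this range $\pi t^2\le\gamma t\sqrt k/2$ and $e^{\pi t^2}\le n$. Since $\int_0^\infty te^{-\gamma t\sqrt k/2}\,dt=O(1/k)$, the lemma follows. ∎

**Proof of Theorem 1(b).** Fix a small $\varepsilon\in(0,\eta)$, and let $\mathcal K$ be the set of integers in $[(c_*-\varepsilon)\log n,(c_*+\varepsilon)\log n]$. By part (a), whp $k_{\rm in}\in\mathcal K$.

Suppose that $k_{\rm in}<k_{\rm mut}$. Then $H_{n,k}$ is disconnected at $k=k_{\rm in}$. By (R2) and Proposition 5(ii), outside an event of probability $o(1)$ it has a component that is a tiny source. This source has at least two vertices, because no vertex has in-degree zero.

Let $k_0$ be the largest $k\in\mathcal K$ with $np_k\ge\varepsilon^{-1/2}$. It exists for large $n$, by Lemma 6. Lemmas 6 and 8 give
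$$\begin{aligned}
\mathbb P(k_{\rm in}<k_{\rm mut})&\le\mathbb P(k_{\rm in}\le k_0)+\sum_{k\in\mathcal K,\ k>k_0}O(np_k/k)+o(1)\\
&\le e^{-c_0/\sqrt\varepsilon}+O(\sqrt\varepsilon)+o(1).
\end{aligned}$$
The last step holds because the sum has at most $2\varepsilon\log n+1$ terms, each of size $O(\varepsilon^{-1/2}/\log n)$. Neither $c_0$ nor the implied constant depends on $\varepsilon$. Letting $n\to\infty$ and then $\varepsilon\to0$ shows that whp $k_{\rm in}=k_{\rm str}=k_{\rm mut}$. ∎
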